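\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{importedlemma}[theorem]{Imported Lemma}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\mA}{\bm{A}}
\newcommand{\mB}{\bm{B}}
\newcommand{\mM}{\bm{M}}
\newcommand{\mG}{\bm{\Gamma}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\vb}{\bm{b}}
\newcommand{\vc}{\bm{c}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vg}{\bm{g}}
\newcommand{\vm}{\bm{m}}
\newcommand{\vu}{\bm{u}}
\newcommand{\vv}{\bm{v}}
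\newcommand{\vx}{\bm{x}}
\newcommand{\vy}{\bm{y}}
\newcommand{\vz}{\bm{z}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\cond}{cond}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\arccosh}{arccosh}
\DeclareMathOperator{\Var}{Var}
\newcommand{\actionbox}[1]{\begin{center}\fbox{\parbox{0.9\linewidth}{\centering\emph{#1}}}\end{center}}

\title{Sharp matrix--vector complexity of $\mA\vx=\vb$ in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A real $n\times n$ linear system with condition number $\kappa$ can be solved to relative residual $\eps$ by reading the matrix, which takes $n$ matrix--vector products, or by conjugate gradient on the normal equations, which takes about $T=2\arccosh(1/\eps)/\log\frac{\kappa+1}{\kappa-1}$ products with the matrix and its transpose.
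This paper proves that the cheaper of these two methods is optimal among all randomized algorithms, including the leading constant.
The complexity is $(1+o(1))\min\{n,T\}$ as the minimum grows, uniformly over all $n$, all $\kappa>1$, and all $\eps\in(0,1)$.
This closes the factor-four gap in the lower bound of Derezi\'nski, Epperly, and Meyer, and it removes the assumptions on the dimension made in their work and in its refinements.
The proof shows that the success probability of any algorithm, viewed as a function of a squared singular value deleted from the input, is described by a polynomial of low degree.
\end{abstract}

\section{Introduction}

Large linear systems $\mA\vx=\vb$ are usually solved by methods that touch the matrix $\mA\in\R^{n\times n}$ only by multiplying vectors with it.
A \emph{two-sided matrix--vector algorithm} receives $\vb$ and makes a sequence of adaptive, possibly random, queries.
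Each query, or \emph{matvec}, returns either $\mA\vz$ or $\mA^\top\vz$ for one vector $\vz\in\R^n$.
The algorithm \emph{succeeds} if its output $\tilde\vx$ satisfies
\begin{equation}\label{eq:success}
  \norm{\mA\tilde\vx-\vb}_2\le\eps\norm{\vb}_2 .
\end{equation}
Let $Q(n,\kappa,\eps)$ be the least $t$ such that some algorithm using at most $t$ matvecs succeeds with probability at least $5/6$ for every $\vb$ and every $\mA$ with $\cond(\mA):=\sigma_{\max}(\mA)/\sigma_{\min}(\mA)\le\kappa$.
We study the following question.
\actionbox{What is $Q(n,\kappa,\eps)$, to leading order, for all values of the three parameters?}

\subsection{Background and research questions}\label{sec:background}

There are two classical upper bounds.
For $\kappa>1$ and $0<\eps<1$, put
\begin{equation}\label{eq:parameters}
  \gamma:=\log\frac{\kappa+1}{\kappa-1},\qquad
  T:=\frac{2\arccosh(1/\eps)}{\gamma},\qquad
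  N:=\min\{n,T\}.
\end{equation}
When $\kappa$ is large and $\eps$ is small, $T\approx\kappa\log(2/\eps)$.
First, $n$ matvecs reveal all of $\mA$.
Second, $2k$ matvecs produce the vectors $\vv_j=\mA^\top(\mA\mA^\top)^{j-1}\vb$ and $\mA\vv_j$ for $1\le j\le k$.
Conjugate gradient on the normal equations, or LSQR \cite{PS82}, minimizes the residual over the span of the $\vv_j$.
Comparison with a Chebyshev polynomial shows that this residual is at most $\norm{\vb}_2/\cosh(k\gamma)$.
Therefore
\begin{equation}\label{eq:upper}
  Q(n,\kappa,\eps)\le\min\{n,\,2\lceil T/2\rceil\}\le N+2 .
\end{equation}

Lower bounds for deterministic algorithms are classical \cite{TWW88,Nem92}.
For randomized algorithms, Derezi\'nski, Epperly, and Meyer \cite[Thm.~1.1]{DEM26} proved a lower bound of $\frac{1-\eta}{4}\kappa\log(1/\eps)$ for any fixed $\eta>0$.
Their instances have $\eps\asymp1/n$ and dimension larger than $\kappa^{6/\eta}$.
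Shamir \cite{Sha26} gave a short proof of an $\Omega(\kappa\log(1/\eps))$ bound in dimension $n\gtrsim T^2$.
His theorem leaves the constant unspecified, but his proof bounds the residual below by $3/4$ of the Chebyshev value.
It therefore also yields the right leading constant when $\eps\to0$ and $n\gtrsim T^2$.
In smaller dimension, Wu and Fang \cite[Thm.~6.5]{WF26} proved that $\Omega(n/(\log^2n\,\log\log n))$ matvecs are needed when $\kappa\asymp n$ and $\eps$ is constant.

The assumption on the dimension plays a real role in the first two proofs.
It lets each of about $T$ eigenvalues have multiplicity larger than $T$, so that the queries explore only a small part of every eigenspace.
When $n$ is close to $T$, there is no room for such multiplicities, and the algorithm sees a constant fraction of the matrix.
This leads us to ask:
\actionbox{Is there any regime of $n$, $\kappa$, and $\eps$ in which randomization saves a constant fraction of the $\min\{n,T\}$ matvecs?}

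\subsection{Our results}

We show that there is no such regime.

\begin{theorem}[Linear systems: Sharp two-sided complexity]\label{thm:main}
There is a universal constant $C$ such that, for all $n$, all $\kappa>1$, and all $\eps\in(0,1)$ with $N=\min\{n,T\}\ge C$,
\[
  \Bigl(1-C\,\frac{\log\log N}{\log N}\Bigr)N\;\le\;Q(n,\kappa,\eps)\;\le\;N+2 .
\]
Moreover, if the number of matvecs used by a randomized algorithm is at most the left-hand side, then it succeeds with probability at most $1/\log N$ on some input whose singular values lie in $[1,\kappa]$.
\end{theorem}

The theorem assumes no relation among $n$, $\kappa$, and $\eps$.
For large $\kappa$ and small $\eps$, it replaces the constant $\frac14$ of \cite{DEM26} by the optimal constant $1$.
It does so as soon as $n\ge T$, and this threshold is asymptotically the best possible.
For fixed $\eps$, it gives $Q\sim\min\{n,\kappa\arccosh(1/\eps)\}$, so even the function $\arccosh$ in the Chebyshev bound is optimal.

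At high accuracy, we have a second bound with explicit constants and a smaller error term.

\begin{theorem}[Linear systems: Explicit lower bound]\label{thm:explicit}
Let $t\le n-4$.
Every randomized algorithm using at most $t$ matvecs has an input, with singular values in $[1,\kappa]$, on which it succeeds with probability at most
\[
  \kappa^2(t+4)^4\cosh\bigl((t+2)\gamma\bigr)\,\frac{\eps^2}{1-\eps^2}.
\]
Consequently, for $\eps\le1/2$,
\[
  Q(n,\kappa,\eps)\ge\min\Bigl\{n-3,\;T-2-\gamma^{-1}\log\bigl(7\kappa^2(N+6)^4\bigr)\Bigr\}.
\]
\end{theorem}

For fixed $\kappa$, this determines the complexity up to an additive $O(\log N)$.

\paragraph{Our techniques.}
We give the algorithm a matrix with prescribed singular values and independent Haar-random left and right singular vectors.
Our main tool is an \emph{interpolation theorem} (Theorem~\ref{thm:interpolation}).
Start from a list of squared singular values and delete two copies of a value $x$.
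Up to a known weight, the success probability of a $t$-matvec algorithm is then a polynomial in $x$ of degree at most $t+2$.
The construction behind this statement uses only $t+4$ auxiliary dimensions, which is why we reach the threshold $n\approx T$.

Deleting a pair of zeros turns a singular system, which no algorithm can solve, into a well-conditioned one.
So extrapolating the polynomial from $[1,\kappa^2]$ to $x=0$ proves Theorem~\ref{thm:explicit}.
This step loses a polynomial factor, which is too much when $\eps$ is not tiny.
To avoid the loss, we turn the interpolation formula into a recurrence in the multiplicities of a few small singular values.
After smoothing, the recurrence says that the success probability is almost constant along a line in the space of multiplicities.
The line leads from well-conditioned systems to systems with a large kernel.

\subsection{Implication: Fine-grained lower bounds in every dimension}

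The paper \cite{DEM26} also treats matrices with $k$ large outlying singular values.
Theorem~\ref{thm:main} extends its lower bound for this class to all dimensions and accuracies.

\begin{corollary}[Linear systems: Outlying singular values]
Let $k<n$.
Achieving \eqref{eq:success} with probability $5/6$ for all $\mA$ with $\sigma_{k+1}(\mA)/\sigma_{\min}(\mA)\le\kappa$ requires $(1-o(1))\max\{k,N\}$ matvecs as $\max\{k,N\}\to\infty$.
\end{corollary}

\begin{proof}
The class contains every matrix with $\cond(\mA)\le\kappa$, which gives the term $N$.
It also contains $\mB\oplus\Id_{n-k}$ for every $k\times k$ matrix $\mB$ with $\sigma_{\min}(\mB)\ge1$.
For the term $k$, apply Theorem~\ref{thm:main} in dimension $k$, with a condition number so large that the corresponding value of $T$ exceeds $k$.
\end{proof}

\subsection{Related work}

Section~\ref{sec:background} describes the closest results.
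Here we record the origins of the ideas we use.

\paragraph{Lower bounds for randomized solvers.}
Braverman et al.\ \cite{BHSW20} treat positive definite systems using a hidden Wishart matrix.
Chewi et al.\ \cite{CdDPL24} reduce adaptive algorithms to block Krylov methods in high dimension, and Chen et al.\ \cite{CEMMU26} prove related bounds for one-sided algorithms and normal matrices.
Section~\ref{sec:low} compares two sets of multiplicities that polynomials of low degree cannot tell apart.
That idea comes from \cite{CdDPL24,DEM26}, although our proof of indistinguishability is different.
The use of a random right-hand side to relate solving to singularity is standard; see, e.g., \cite{BV21}.

\paragraph{Polynomial and Fourier methods.}
Our argument is in the spirit of the polynomial method \cite{BBCMW01}, which Childs, Hung, and Li \cite{CHL21} applied to matvecs over finite fields.
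Childs \cite{Chi26} proves quantum lower bounds for real matvecs using measures whose Fourier transforms vanish on matrices of low rank; see also \cite{ACF26}.
Lemma~\ref{lem:fourier} is the classical form of that criterion.

\paragraph{Random matrix theory.}
The corners of a unitarily invariant matrix with fixed spectrum are described by splines and divided differences \cite{Ols13,Far15}.
Our interpolation theorem is a relative of those formulas.
Its proof uses an integration by parts that is familiar from the theory of skew-orthogonal polynomials \cite{AFNvM00}.

\subsection{Notation}

Logarithms have base $e$.
The symbols $O(\cdot)$ and $\lesssim$ hide universal constants.
The trace inner product is $\langle\cdot,\cdot\rangle$, and $C_k$ is the Chebyshev polynomial of degree $k$.
We write
\[
  \cI:=[1,\kappa^2],\qquad S:=\eps^{-2}-1=\sinh^2(T\gamma/2).
\]
Note that $\cosh\gamma=\frac{\kappa^2+1}{\kappa^2-1}$ and $\kappa=\coth(\gamma/2)$, so $2/\gamma\le\kappa\le1+2/\gamma$.
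A \emph{list} is a finite multiset of nonnegative numbers, and $X\cup Y$ denotes concatenation.
An input is \emph{valid} if its singular values lie in $[1,\kappa]$.
Algorithms are Borel measurable and may know $n$, $\kappa$, and $\eps$.
An algorithm that would exceed its budget is stopped and outputs $\bm0$, so we may run it on any matrix, including a singular one.

\section{Sharp lower bounds for two-sided algorithms}

This section derives both theorems from the interpolation theorem, which is proved in Appendix~\ref{app:interpolation}.
Throughout, we fix a randomized algorithm for dimension $n$ that uses at most $t$ matvecs, and we set
\[
  d:=t+2 .
\]

\subsection{Success probabilities and polynomial interpolation}

Given a list $X=\{x_1,\ldots,x_r\}$ with $r\le n$, draw independent Haar-random orthogonal matrices $\bm U,\bm V\in\R^{r\times r}$, and then draw $\vb$ conditionally on them:
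\[
  \mA_X:=\bm U\diag(\sqrt{x_1},\ldots,\sqrt{x_r})\,\bm V^\top,
  \qquad
  \vb\sim\mathcal N\bigl(\bm0,(\Id+\mA_X\mA_X^\top)^{-1}\bigr).
\]
Let $p(X)$ be the probability that the algorithm succeeds on the padded input $(\mA_X\oplus\Id_{n-r},\,\vb\oplus\bm0)$.
This input is valid when $X\subseteq\cI$.
So, to exhibit a hard valid input, it suffices to show that some average of $p(X)$ over lists $X\subseteq\cI$ is small.

\begin{theorem}[Interpolation]\label{thm:interpolation}
There is a random list $Z$ of $d+2$ points in $\cI$, with
\begin{equation}\label{eq:Z-mass}
  \E\sum_{z\in Z}\frac1{1+z}\le2+\frac{d+2}{\kappa},
\end{equation}
for which the function $F(X):=\E\,p(X\cup Z)$ has the following property.
For every list $X$ with $|X|+d\le n$, there is a polynomial $G$ of degree at most $d$ such that:
\begin{enumerate}
\item[(a)] \textbf{Values.} If $X=X'\cup\{x,x\}$, then $G(x)=(1+x)F(X')$.
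\item[(b)] \textbf{Size.} $\displaystyle\max_{x\in\cI}|G(x)|\le4\kappa^2(d+2)^3\sup_{Y\in\cI^d}p(X\cup Y)$.
\end{enumerate}
\end{theorem}

A single polynomial $G$ works for all repeated entries $x$ of $X$, including $x=0$.

\subsection{Singular systems are rarely solved}

\begin{lemma}[Kernel obstruction]\label{lem:kernel}
Suppose $X$ contains exactly $2k$ zeros.
Let $R:=\sum_{i:\,x_i>0}g_i^2/(1+x_i)$, where the $g_i$ are independent standard Gaussians, and let $\chi^2_{2k}$ be an independent chi-squared variable.
Then
\[
  p(X)\le\Pr\{\chi^2_{2k}\le R/S\}.
\]
In particular, $p(X)\le\E R/(2S)$ when $k=1$.
\end{lemma}

\begin{proof}
In the basis $\bm U$, the coordinates of $\vb$ are independent Gaussians with variances $1/(1+x_i)$.
Every residual is at least as long as the projection of $\vb$ onto $\ker\mA_X^\top$.
So success forces $\chi^2_{2k}\le\eps^2(\chi^2_{2k}+R)$, which is the stated event.
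Finally, $\Pr\{\chi^2_2\le a\}=1-e^{-a/2}\le a/2$.
\end{proof}

\subsection{Lower bound at high accuracy}

We extrapolate from $\cI$ to the origin using the Chebyshev extreme points.

\begin{fact}[Extrapolation weights]\label{fact:weights}
For $D\ge1$ and $0\le j\le D$, let $a_j:=1+(\kappa^2-1)\sin^2\frac{j\pi}{2D}$.
There are weights $\ell_j$, of sign $(-1)^j$, such that $P(0)=\sum_j\ell_jP(a_j)$ for every polynomial $P$ of degree at most $D$.
They satisfy
\[
  \sum_j|\ell_j|=\cosh(D\gamma),\qquad\sum_{j\text{ odd}}|\ell_j|=\sinh^2(D\gamma/2).
\]
\end{fact}

\begin{proof}
Take the Lagrange weights $\ell_j=\prod_{i\ne j}a_i/(a_i-a_j)$, which have the stated signs.
The polynomial $C_D\bigl(\frac{\kappa^2+1-2x}{\kappa^2-1}\bigr)$ equals $(-1)^j$ at $a_j$ and $\cosh(D\gamma)$ at $0$.
This gives the first sum.
Subtracting $\sum_j\ell_j=1$ and halving gives the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
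Apply Theorem~\ref{thm:interpolation} to $X=\{0,0\}$, which is allowed because $d+2=t+4\le n$.
By Lemma~\ref{lem:kernel}, $p(X\cup Y)\le d/(4S)$ for every $Y\in\cI^d$.
Fact~\ref{fact:weights} with $D=d$ gives
\[
  \E\,p(Z)=G(0)\le\cosh(d\gamma)\max_{\cI}|G|\le\frac{\kappa^2(d+2)^4\cosh(d\gamma)}{S}.
\]
This is the first claim.
For the second, suppose $t:=Q(n,\kappa,\eps)\le n-4$.
Since $\eps\le1/2$, we have $S\ge\frac3{16}e^{T\gamma}$.
Success probability $5/6$ then forces $e^{(T-t-2)\gamma}\le7\kappa^2(t+4)^4$, and $t\le N+2$ by \eqref{eq:upper}.
\end{proof}

\subsection{A recurrence for the multiplicities}

The factor $\kappa^2(d+2)^4$ above is harmless only when $1/\eps$ is superpolynomial.
We now arrange to use the size bound in Theorem~\ref{thm:interpolation}(b) only on a negligible error term.

\begin{setting}\label{setting}
Assume that $T\le n$ and that $T$ exceeds a sufficiently large universal constant.
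Put
\[
  \lambda:=\log T,\qquad L:=T\gamma=2\arccosh(1/\eps),\qquad
  \delta:=\frac{1600\log\lambda}{\lambda},\qquad t:=\lfloor(1-2\delta)T\rfloor .
\]
Let $s:=\lceil T/\lambda\rceil$, $D:=d+s$, and $J:=\lceil\lambda^4\rceil$.
Then $J<T/2\le D\le(1-\delta)T$ and $n-d-2\ge\delta T$.
\end{setting}

Let $a_j$ and $\ell_j$ be the nodes and weights of Fact~\ref{fact:weights} for this $D$.
For an integer $k$ and an integer vector $\vm=(m_0,\ldots,m_J)$, call $(k,\vm)$ \emph{admissible} if all entries are nonnegative and $2k+2\norm{\vm}_1\le\delta T$.
In that case, write $F(k,\vm)$ for the value of $F$ on the list consisting of $2k$ zeros and $2m_j$ copies of $a_j$ for each $0\le j\le J$.
Let $\ve_0,\ldots,\ve_J$ be the coordinate vectors, and write $c^\pm:=\max\{\pm c,0\}$.

\begin{lemma}[Recurrence]\label{lem:recurrence}
In Setting~\ref{setting}, suppose $1/\lambda\le L\le\lambda^2$.
There is a vector $\vc=(c_0,\ldots,c_J)$ with
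\begin{equation}\label{eq:c}
  \Bigl|\sum_jc_j-1\Bigr|\le T^{-10},\qquad
  \norm{\vc}_1\lesssim\lambda^{10}e^{(1-\delta)L},\qquad
  \sum_j\frac{c_j^-}{1+a_j}\le(1-\delta)S,
\end{equation}
such that, whenever $(k,\vm)$ is admissible and every $m_j\ge1$,
\begin{equation}\label{eq:recurrence}
  \Bigl|F(k,\vm)-\sum_{j=0}^Jc_jF(k+1,\vm-\ve_j)\Bigr|\le T^{-10}.
\end{equation}
\end{lemma}

\begin{proof}
We suppress the nodes beyond $a_J$ with the filter
\[
  q(x):=\frac{C_s(\xi(x))}{C_s(\xi(0))},\qquad\xi(x):=\frac{\kappa^2+a_J-2x}{\kappa^2-a_J}.
\]
It satisfies $q(0)=1$ and $0<q\le1$ on $[0,a_J]$.
Moreover,
\[
  \arccosh\xi(0)=\log\frac{\kappa+\sqrt{a_J}}{\kappa-\sqrt{a_J}}
  \ge\frac{2\sqrt{a_J}}{\kappa}\ge2\sin\frac{J\pi}{2D}\ge\frac{2J}{D}.
\]
Hence $|q|\le2e^{-2sJ/D}\le2e^{-2\lambda^3}$ on $[a_J,\kappa^2]$.
Define
\[
  c_j:=(1+a_j)\,\ell_j\,q(a_j)\qquad\text{for }0\le j\le J .
\]
Let $G$ be any polynomial of degree at most $d$ with $|G|\le4\kappa^2T^3$ on $\cI$.
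Apply Fact~\ref{fact:weights} to $qG$, which has degree at most $D$.
Since $\cosh(D\gamma)\le e^{\lambda^2}$ and $\kappa\le1+2T/L\le3T\lambda$, we obtain
\begin{equation}\label{eq:local}
  \Bigl|G(0)-\sum_{j=0}^Jc_j\frac{G(a_j)}{1+a_j}\Bigr|
  \le e^{\lambda^2}\cdot2e^{-2\lambda^3}\cdot4\kappa^2T^3\le T^{-10}.
\end{equation}

To prove \eqref{eq:recurrence}, let $X$ consist of $2k+2$ zeros and $2m_j$ copies of each $a_j$.
Admissibility gives $|X|+d\le n$.
The polynomial from Theorem~\ref{thm:interpolation} has $G(0)=F(k,\vm)$ and $G(a_j)=(1+a_j)F(k+1,\vm-\ve_j)$.
It obeys the required size bound because $p\le1$.
So \eqref{eq:local} becomes \eqref{eq:recurrence}.

It remains to check \eqref{eq:c}.
The first bound is \eqref{eq:local} for $G(x)=1+x$.
The second follows from $a_J\le1+(\kappa J\pi/2D)^2\lesssim\lambda^{10}$ and $\cosh(D\gamma)\le e^{(1-\delta)L}$.
The third sum is at most $\sum_{j\text{ odd}}|\ell_j|=\sinh^2(D\gamma/2)$, and $\sinh(D\gamma/2)\le(1-\delta)\sinh(T\gamma/2)$ by convexity.
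\end{proof}

\subsection{Lower bound at moderate and low accuracy}\label{sec:low}

\begin{theorem}[Linear systems: Lower bound for $\eps$ not too close to one]\label{thm:core}
In Setting~\ref{setting}, suppose $L\ge1/\lambda$.
Every randomized algorithm using at most $t$ matvecs succeeds with probability $O(\lambda^{-2})$ on some valid input.
\end{theorem}

\begin{proof}
We distinguish three ranges of $L$.
In the first two, $S\gtrsim e^L$.

\paragraph{Case 1: $L\ge\lambda^2$.}
Here $\kappa\le1+2T/L\le T$.
Theorem~\ref{thm:explicit} bounds the success probability by $O(T^6e^{-\delta L})$, which is $O(\lambda^{-2})$.

In the other two cases, Lemma~\ref{lem:recurrence} applies.
Also, \eqref{eq:Z-mass} and $\kappa\ge2T/L$ give
\begin{equation}\label{eq:Z-small}
  \E\sum_{z\in Z}\frac1{1+z}\le2+\frac L2\lesssim\lambda^2 .
\end{equation}

\paragraph{Case 2: $\lambda/100\le L\le\lambda^2$.}
One step of the recurrence suffices.
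Let $\bm1$ be the all-ones vector.
Lemma~\ref{lem:kernel} and \eqref{eq:Z-small} show that $F(1,\bm1-\ve_j)\lesssim(J+\lambda^2)/S\lesssim\lambda^4e^{-L}$.
Since $\delta L\ge16\log\lambda$,
\[
  F(0,\bm1)\lesssim\norm{\vc}_1\lambda^4e^{-L}+T^{-10}
  \lesssim\lambda^{14}e^{-\delta L}+T^{-10}\lesssim\lambda^{-2}.
\]
The left-hand side is an average success probability over valid inputs.

\paragraph{Case 3: $1/\lambda\le L\le\lambda/100$.}
Now $\norm{\vc}_1\le T^{0.02}$ and $S\ge L^2/4\ge1/(4\lambda^2)$.
We run the recurrence for $K:=\lceil T^{0.6}\rceil$ steps, after smoothing the multiplicities at scale $W:=T^{0.4}$.

\emph{Smoothing.}
Extend $F(k,\vm)$ by zero to inadmissible pairs.
Fix a smooth probability density $\psi$ on $\R$ supported in $[0,1]$, and let $\bm\theta\in\R^{J+1}$ have independent coordinates with density $\psi$.
For $\vu\in\R^{J+1}$, define
\[
  H(k,\vu):=\E\,F\bigl(k,\lfloor\vu+W\bm\theta\rfloor\bigr)
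  =\int F(k,\lfloor\vv\rfloor)\prod_{j=0}^J\frac1W\psi\Bigl(\frac{v_j-u_j}{W}\Bigr)\dd\vv,
\]
where floors are taken coordinatewise.
Since $0\le F\le1$, every first partial derivative of $H$ in $\vu$ is $O(W^{-1})$, and every second partial derivative is $O(W^{-2})$.
The constants depend only on $\psi$.

\emph{Moving along a line.}
For $0\le k\le K$, put
\[
  \vu^k:=\bm1+K\vc^+-k\vc .
\]
Then $1\le u^k_j\le1+K|c_j|$.
So every realization of $\lfloor\vu^k+W\bm\theta\rfloor$ has entries at least $1$ and $\ell_1$ norm $O(T^{0.62})$, and it forms an admissible pair with $k$.
Averaging \eqref{eq:recurrence} gives, for $k<K$,
\[
  H(k,\vu^k)=\sum_jc_jH(k+1,\vu^k-\ve_j)+O(T^{-10}).
\]
Write $\vu^k-\ve_j=\vu^{k+1}+(\vc-\ve_j)$, and apply Taylor's theorem to $H(k+1,\cdot)$ at $\vu^{k+1}$.
By \eqref{eq:c}, the constant terms sum to $H(k+1,\vu^{k+1})+O(T^{-10})$.
The linear terms sum to $O(T^{-10})$, because
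\[
  \sum_jc_j(\vc-\ve_j)=\Bigl(\sum_jc_j-1\Bigr)\vc .
\]
The remainders sum to $O\bigl(\norm{\vc}_1(1+\norm{\vc}_1)^2W^{-2}\bigr)=O(T^{-0.74})$.
Adding up the $K$ steps yields
\begin{equation}\label{eq:transport}
  H(0,\vu^0)=H(K,\vu^K)+O(T^{-0.14}).
\end{equation}

\emph{The far end of the line.}
We have $\vu^K=\bm1+K\vc^-$.
Thus $H(K,\vu^K)$ is an average of values $F(K,\vm)$ with $m_j\le1+W+Kc_j^-$.
Fix such an $\vm$.
Split the variable in Lemma~\ref{lem:kernel} as $R=R_1+R_2$, where $R_1$ comes from the nodes $a_j$ and $R_2$ comes from $Z$.
The last bound in \eqref{eq:c} gives
\[
  \frac{\E R_1}{S}=\frac1S\sum_j\frac{2m_j}{1+a_j}
  \le2K(1-\delta)+\frac{(J+1)(1+W)}{S}\le2K-\delta K .
\]
Every coefficient in $R_1$ is at most $1/2$, so $\Var R_1\le\E R_1\le2KS$.
Therefore $\chi^2_{2K}-R_1/S$ has mean at least $\delta K$ and variance $O(K\lambda^2)$.
Also, $\E R_2/S\lesssim\lambda^4$ by \eqref{eq:Z-small}.
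The inequalities of Chebyshev and Markov now give
\[
  F(K,\vm)\le\Pr\Bigl\{\chi^2_{2K}-\frac{R_1}{S}\le\frac{\delta K}{2}\Bigr\}
  +\Pr\Bigl\{\frac{R_2}{S}\ge\frac{\delta K}{2}\Bigr\}
  \lesssim\frac{\lambda^2}{\delta^2K}+\frac{\lambda^4}{\delta K}\lesssim T^{-1/2}.
\]
By \eqref{eq:transport}, $H(0,\vu^0)=O(T^{-0.14})$.
This quantity is an average success probability over valid inputs, which completes the proof.
\end{proof}

\subsection{Lower bound for all parameters}

Only values of $\eps$ very close to one remain.
For them, we exchange condition number for accuracy.

\begin{lemma}[Trading conditioning for accuracy]\label{lem:trade}
Let $1<\kappa_1\le\kappa$ and $\eps_1\in(0,1)$, and put $S_1:=\eps_1^{-2}-1$.
Suppose $\kappa_1\sqrt{S_1}\le\kappa\sqrt S$.
Then any algorithm for the parameters $(\kappa,\eps)$ yields one for $(\kappa_1,\eps_1)$ that uses one more matvec and whose worst-case success probability on valid inputs is at least as large.
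\end{lemma}

\begin{proof}
Let $\mA$ have singular values in $[1,\kappa_1]$, and assume $\vb\ne\bm0$.
Let $\mM$ be the symmetric matrix that fixes $\vb$ and multiplies $\vb^\perp$ by $\kappa/\kappa_1$.
Run the given algorithm on $(\mM\mA,\vb)$, whose singular values lie in $[1,\kappa]$.
If it succeeds, then $\mM\mA\tilde\vx$ makes an acute angle with $\vb$ whose cotangent is at least $\sqrt S$.
So the angle between $\mA\tilde\vx$ and $\vb$ has cotangent at least $(\kappa/\kappa_1)\sqrt S\ge\sqrt{S_1}$, and its sine is at most $\eps_1$.
Compute $\mA\tilde\vx$, and return the multiple of $\tilde\vx$ with the smallest residual.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound is \eqref{eq:upper}.
For the lower bound, note that $T$ increases continuously from $0$ as $\kappa$ increases from $1$, and that lowering $\kappa$ shrinks the set of valid inputs.
If $T>n$, we lower $\kappa$ until $T=n$.
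So we may assume $T=N\le n$ and use the notation of Setting~\ref{setting}.
It suffices to show that an algorithm using at most $(1-3\delta)T$ matvecs succeeds with probability $O(\lambda^{-2})$ on some valid input.

If $L\ge1/\lambda$, this is Theorem~\ref{thm:core}.
Otherwise, set
\[
  T_1:=(1-1/\lambda)T,\qquad L_1:=1/\log T_1,\qquad\gamma_1:=L_1/T_1>\gamma .
\]
Through \eqref{eq:parameters}, these values correspond to $\kappa_1:=\coth(\gamma_1/2)<\kappa$ and $\eps_1:=1/\cosh(L_1/2)$.
We have
\[
  \kappa_1\sqrt{S_1}=\coth\frac{\gamma_1}2\,\sinh\frac{L_1}2
  =T_1\bigl(1+O(\lambda^{-2})\bigr)\le T\le\coth\frac\gamma2\,\sinh\frac L2=\kappa\sqrt S .
\]
Lemma~\ref{lem:trade} gives an algorithm for $(\kappa_1,\eps_1)$ that uses at most $(1-3\delta)T+1$ matvecs.
This is within the budget $(1-(2+o(1))\delta)T$ that Setting~\ref{setting} allows for $T_1$.
Theorem~\ref{thm:core}, applied to $(\kappa_1,\eps_1)$, finishes the proof.
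\end{proof}

\section{Conclusion}

We have determined the randomized two-sided matrix--vector complexity of general real linear systems up to a factor $1+o(1)$, for all dimensions, condition numbers, and accuracies.
In the worst case, the best strategy is asymptotically to run conjugate gradient on the normal equations or to read the matrix, whichever costs less.

Two questions are left open.
The first concerns lower-order terms.
We have not optimized the error term in Theorem~\ref{thm:main}, and we do not know whether $Q(n,\kappa,\eps)=\min\{n,T\}+O(1)$.
The second concerns symmetry.
Our hard instances have independent left and right singular vectors, whereas those of \cite{DEM26,Sha26} are symmetric.
Our results do not determine the leading constant for symmetric indefinite systems when $n$ is comparable to $T$.

\appendix
\section{Proof of the interpolation theorem}\label{app:interpolation}

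We construct signed mixtures of spectra that no algorithm can detect with $d$ matvecs.
Call a function $\phi:\R^{r\times r}\to[0,1]$ a \emph{$d$-matvec test} if $\phi(\mA)$ is the expected output of a randomized algorithm that makes at most $d$ two-sided matvecs with $\mA$ and outputs a number in $[0,1]$.

\subsection{Ingredient 1: Adaptive queries see only low-rank frequencies}

For a finite signed measure $\omega$ on $\R^{r\times r}$, write $\widehat\omega(\mB):=\int e^{\mathrm i\langle\mB,\mA\rangle}\dd\omega(\mA)$.

\begin{lemma}[Fourier criterion; compare Childs \cite{Chi26}]\label{lem:fourier}
If $\widehat\omega$ vanishes on all matrices of rank at most $d$, then $\int\phi\dd\omega=0$ for every $d$-matvec test $\phi$.
\end{lemma}

\begin{proof}
By Fubini's theorem, we may fix the random seed.
We use induction on $d$.
If the test makes no query, then $\phi$ is constant, and $\omega$ has total mass $\widehat\omega(\bm0)=0$.

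Otherwise, suppose the first query returns $\vy=\mA\vz$; a query to $\mA^\top$ is handled by transposing.
Let $\pi$ be the image of $|\omega|$ under $\mA\mapsto\mA\vz$.
Disintegrate $\omega=\int\omega_{\vy}\dd\pi(\vy)$, where $\omega_{\vy}$ is a signed measure of total variation $1$ carried by $\{\mA:\mA\vz=\vy\}$.
If $\mB$ has rank at most $d-1$, then for every $\vu\in\R^r$,
\[
  \int e^{\mathrm i\vu^\top\vy}\,\widehat\omega_{\vy}(\mB)\dd\pi(\vy)=\widehat\omega(\mB+\vu\vz^\top)=0 .
\]
Uniqueness of the Fourier transform gives $\widehat\omega_{\vy}(\mB)=0$ for $\pi$-almost every $\vy$.
Apply this to a countable dense set of such matrices $\mB$.
By continuity, for almost every $\vy$, the function $\widehat\omega_{\vy}$ vanishes on all matrices of rank at most $d-1$.
On the set $\{\mA\vz=\vy\}$, the function $\phi$ agrees with a $(d-1)$-matvec test.
So $\int\phi\dd\omega_{\vy}=0$ for almost every $\vy$, and we integrate over $\vy$.
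\end{proof}

\subsection{Ingredient 2: From low rank to low degree}

For a polynomial $P$ that is positive on $[0,\infty)$ and a list $X$, define
\[
  \Phi_P(X):=\prod_{x\in X}P(x)^{-1/2}.
\]

\begin{lemma}[Undetectable mixtures of spectra]\label{lem:spectra}
Let $r\ge d$, and let $\sigma$ be a compactly supported finite signed measure on $[0,\infty)^r$.
Suppose $\int\Phi_P\dd\sigma=0$ for every polynomial $P$ of degree at most $d$ that is positive on $[0,\infty)$.
Then $\int\E\,\phi(\mA_X)\dd\sigma(X)=0$ for every $d$-matvec test $\phi$.
\end{lemma}

\begin{proof}
Let $\omega$ be the mixture of the laws of $\mA_X$ with respect to $\sigma$.
It has compact support and is invariant under left and right multiplication by orthogonal matrices.
Put $f_k(\mB):=\int\langle\mB,\mA\rangle^k\dd\omega(\mA)$, so that $\widehat\omega=\sum_k\mathrm i^kf_k/k!$.
By Lemma~\ref{lem:fourier}, it suffices to show that each $f_k$ vanishes on matrices of rank at most $d$.
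By invariance, we need only consider matrices $\mM\oplus\bm0$ with $\mM\in\R^{d\times d}$.
For these,
\[
  f_k(\mM\oplus\bm0)=\langle\tau,\mM^{\otimes k}\rangle,
  \qquad\tau:=\int\mA_{11}^{\otimes k}\dd\omega(\mA),
\]
where $\mA_{11}$ is the leading $d\times d$ block of $\mA$.
We show that $\tau=0$.

Let $\mG_1,\mG_2\in\R^{r\times d}$ be independent standard Gaussian matrices.
If $\mA$ has squared singular values $X$, then integrating over $\mG_1$ and then over $\mG_2$ gives
\[
  \E\,e^{\mathrm i\langle\mG_1\mM\mG_2^\top,\mA\rangle}
  =\E\,e^{-\norm{\mA\mG_2\mM^\top}_{\mathrm F}^2/2}
  =\Phi_P(X),\qquad P(x):=\det(\Id+x\mM^\top\mM).
\]
This $P$ has degree at most $d$ and is positive on $[0,\infty)$.
Hence $\E\,\widehat\omega(\mG_1\mM\mG_2^\top)=0$ for all $\mM$.
Replace $\mM$ by $\eta\mM$ and differentiate $k$ times at $\eta=0$ to obtain $\E f_k(\mG_1\mM\mG_2^\top)=0$.

Take polar decompositions $\mG_i=\bm O_i\bm R_i$, where $\bm O_i$ has orthonormal columns and $\bm R_i$ is almost surely positive definite.
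The map $\mathcal R:\mM\mapsto\bm R_1\mM\bm R_2$ is a positive definite operator on $\R^{d\times d}$, so its tensor power $\mathcal R^{\otimes k}$ is positive definite too.
By invariance,
\[
  0=\E f_k(\mG_1\mM\mG_2^\top)=\E\,\langle\tau,\mathcal R^{\otimes k}\mM^{\otimes k}\rangle
  \qquad\text{for all }\mM .
\]
Substitute $\mM=\mA_{11}$ and integrate against $\omega$.
The result is $\E\langle\tau,\mathcal R^{\otimes k}\tau\rangle=0$, which forces $\tau=0$.
\end{proof}

\subsection{Ingredient 3: A spectrum from which any pair can be deleted}

Deleting two copies of $x$ from a list multiplies $\Phi_P$ by $P(x)$.
This is the source of the polynomial in Theorem~\ref{thm:interpolation}.
To use it directly at $d+1$ interpolation nodes, we would need two copies of each node, and the dimension would be about $2d$.
Instead, we construct a mixture of lists of only $d+2$ points from which a pair can be deleted at any location, at the price of a signed measure.

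Let $h(x):=(x-1)(\kappa^2-x)$ and $\Delta(z_1,\ldots,z_m):=\prod_{i<j}(z_j-z_i)$.
Let $\cC_m$ be the set of increasing $m$-tuples in $\cI$.
Define a positive measure $\mu$ on $\cC_{d+2}$ and signed measures $\nu_x$ on $\cC_d$ by
\begin{align*}
  \dd\mu(Z)&:=\Delta(Z)\prod_{i=1}^{d+2}h(z_i)^{-1/2}\dd Z,\\
  \dd\nu_x(Y)&:=\frac4{h(x)}\biggl(\int_1^x\!\int_1^{\kappa^2}\Delta(\alpha,\beta,Y)\dd\beta\dd\alpha\biggr)\prod_{i=1}^dh(y_i)^{-1/2}\dd Y .
\end{align*}
Up to normalization, $\mu$ is a Jacobi orthogonal ensemble.
The double integral is a polynomial in $(x,Y)$ of degree at most $d+2$ in $x$.
It vanishes at $x=1$ and, by antisymmetry in $(\alpha,\beta)$, at $x=\kappa^2$.
So it is divisible by $h(x)$.
Thus $\nu_x$ is a finite signed measure for every real $x$, and it depends on $x$ as a polynomial of degree at most $d$.

\begin{lemma}[Deleting a pair]\label{lem:delete}
Let $P$ be a polynomial of degree at most $d$ that is positive on $[0,\infty)$.
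For every real $x$,
\[
  \int\Phi_P\dd\nu_x=P(x)\int\Phi_P\dd\mu .
\]
\end{lemma}

\begin{proof}
Put $v:=\sqrt{hP}$ on $\cI$, and let $f:=(hP)'/2$, so that $f/v=v'$.
Since $\deg f\le d+1$, Lagrange interpolation at the points of $Z\in\cC_{d+2}$ gives, for every real $\alpha$,
\[
  f(\alpha)\Delta(Z)=\sum_{i=1}^{d+2}(-1)^{i-1}f(z_i)\,\Delta(\alpha,Z\setminus z_i).
\]
Divide by $\prod_jv(z_j)$ and integrate over $\cC_{d+2}$.
The left-hand side becomes $f(\alpha)\int\Phi_P\dd\mu$.

In the $i$th term on the right, name the variables other than $z_i$ as $w_1<\cdots<w_{d+1}$, and set $w_0:=1$ and $w_{d+2}:=\kappa^2$.
The variable $z_i$ ranges over $(w_{i-1},w_i)$ and appears only through $v'(z_i)$.
Its integral is $v(w_i)-v(w_{i-1})$.
Because $v$ vanishes at both ends of $\cI$, the alternating sum of these differences is $2\sum_{i=1}^{d+1}(-1)^{i-1}v(w_i)$.
Therefore
\[
  f(\alpha)\int\Phi_P\dd\mu
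  =2\sum_{i=1}^{d+1}\int_{\cC_{d+1}}\frac{(-1)^{i-1}\Delta(\alpha,w_1,\ldots,w_{d+1})}{\prod_{j\ne i}v(w_j)}\dd w .
\]
In the $i$th term, rename $w_i$ as $\beta$ and the remaining variables as $Y\in\cC_d$.
The numerator becomes $\Delta(\alpha,\beta,Y)$.
For fixed $Y$, the ranges of $\beta$ in the $d+1$ terms partition $\cI$.
Hence
\[
  f(\alpha)\int\Phi_P\dd\mu=2\int_{\cC_d}\int_1^{\kappa^2}\frac{\Delta(\alpha,\beta,Y)}{\prod_jv(y_j)}\dd\beta\dd Y .
\]
Integrate over $\alpha$ from $1$ to $x$, using $\int_1^xf=h(x)P(x)/2$.
This proves the lemma when $h(x)\ne0$.
The two remaining values of $x$ follow by continuity.
\end{proof}

\subsection{Ingredient 4: Two estimates for the random spectrum}

The distribution of the right-hand side introduces the weight
\[
  \rho(X):=\prod_{x\in X}(1+x)^{-1/2}.
\]
Let $\Lambda:=\int\rho\dd\mu$.
\emph{The random list $Z$ of Theorem~\ref{thm:interpolation} is drawn from the probability measure $\Lambda^{-1}\rho\dd\mu$.}

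\begin{lemma}[Cost of deleting a pair]\label{lem:cost}
For $1<x<\kappa^2$,
\[
  \frac1\Lambda\int\rho\dd|\nu_x|\le2\kappa^2(d+2)^2\,\frac{\kappa^2-1}{\sqrt{h(x)}}.
\]
\end{lemma}

\begin{proof}
By antisymmetry, the double integral defining $\nu_x$ may be restricted to $\alpha<x<\beta$.
Move the absolute value inside it, and sort $(\alpha,\beta,Y)$ into an element of $\cC_{d+2}$.
This gives
\[
  \frac1\Lambda\int\rho\dd|\nu_x|
  \le\frac4{h(x)}\,\E\sum_{i,j:\;z_i<x<z_j}\sqrt{(1+z_i)(1+z_j)\,h(z_i)h(z_j)} .
\]
The sum has at most $(d+2)^2/4$ terms.
In each one, $h(z_i)\le(x-1)(\kappa^2-1)$ and $h(z_j)\le(\kappa^2-1)(\kappa^2-x)$.
So each term is at most $2\kappa^2(\kappa^2-1)\sqrt{h(x)}$.
\end{proof}

\begin{lemma}[Few small singular values]\label{lem:mass}
The list $Z$ satisfies \eqref{eq:Z-mass}.
\end{lemma}

\begin{proof}
Let $m:=d+2$, $a:=2/(\kappa^2-1)$, and $b:=a(1+a)$.
Substitute $z_i=1+(\kappa^2-1)\zeta_i$.
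The increasing tuple $\zeta\in[0,1]^m$ has density proportional to $\Delta(\zeta)\prod_iw(\zeta_i)$, where $w(y):=[y(1-y)(a+y)]^{-1/2}$.
Put $r_i:=1/(a+\zeta_i)$ and $\Sigma:=\sum_ir_i$, so that $\sum_i1/(1+z_i)=a\Sigma/2$.

We integrate by parts against the function
\[
  g(y):=\frac{y(1-y)}{a+y}=1+a-y-\frac b{a+y}.
\]
Direct calculation gives
\[
  \frac{(gw)'(\zeta_i)}{w(\zeta_i)}=\frac12+\frac32br_i^2-(1+2a)r_i,
  \qquad
  \frac{g(\zeta_i)-g(\zeta_j)}{\zeta_i-\zeta_j}=br_ir_j-1 .
\]
The divergence $\sum_i\partial_i\bigl[g(\zeta_i)\Delta(\zeta)\prod_jw(\zeta_j)\bigr]$ integrates to zero.
Indeed, $\Delta$ vanishes when two points meet, and $gw$ vanishes at $0$ and $1$.
Hence
\begin{align*}
  0&=\E\Bigl[\frac m2-\binom m2+\frac32b\sum_ir_i^2+b\sum_{i<j}r_ir_j-(1+2a)\Sigma\Bigr]\\
   &\ge-\frac{m^2}2+\frac b2(\E\Sigma)^2-(1+2a)\E\Sigma .
\end{align*}
Solving the quadratic inequality gives $\E\Sigma\le2(1+2a)/b+m/\sqrt b$.
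We conclude that
\[
  \frac a2\,\E\Sigma\le\frac{1+2a}{1+a}+\frac m2\sqrt{\frac2{\kappa^2+1}}\le2+\frac m\kappa.\qedhere
\]
\end{proof}

\subsection{Assembling the ingredients}

A classical inequality removes the endpoint singularities in Lemma~\ref{lem:cost}.

\begin{importedlemma}[{Schur's inequality; see \cite[Sec.~5.1]{BE95}}]\label{lem:schur}
Every real polynomial $P$ of degree at most $d$ satisfies
\[
  \max_{|y|\le1}|P(y)|\le(d+1)\max_{|y|\le1}\sqrt{1-y^2}\,|P(y)| .
\]
\end{importedlemma}

\begin{proof}[Proof of Theorem~\ref{thm:interpolation}]
Lemma~\ref{lem:mass} gives \eqref{eq:Z-mass}.
Fix a list $X$ with $r:=|X|+d\le n$, and define
\[
  G(x):=\frac1\Lambda\int p(X\cup Y)\,\rho(Y)\dd\nu_x(Y).
\]
This is a polynomial of degree at most $d$.

\emph{Proof of (b).}
Let $y\in[-1,1]$ be the affine coordinate on $\cI$, so that $\sqrt{h(x)}=\frac12(\kappa^2-1)\sqrt{1-y^2}$.
Lemma~\ref{lem:cost} gives
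\[
  \sqrt{1-y^2}\,|G(x)|\le4\kappa^2(d+2)^2\sup_{Y\in\cI^d}p(X\cup Y).
\]
Now apply Imported Lemma~\ref{lem:schur}.

\emph{Proof of (a).}
Consider the following test $\phi$ on a matrix $\mA\in\R^{r\times r}$.
Draw $\vg\sim\mathcal N(\bm0,\Id_r)$, and run the solver on $(\mA\oplus\Id_{n-r},\,\vg\oplus\bm0)$.
Use one more matvec to check whether it succeeded, and another to compute $\mA^\top\vg$.
Output $\exp(-\norm{\mA^\top\vg}_2^2/2)$ on success and $0$ on failure.
This is a $d$-matvec test.
If $\mA$ has squared singular values $\tilde X$, then the density of $\mathcal N(\bm0,(\Id+\mA\mA^\top)^{-1})$ with respect to $\mathcal N(\bm0,\Id)$ is $\rho(\tilde X)^{-1}\exp(-\norm{\mA^\top\vg}_2^2/2)$.
Therefore
\begin{equation}\label{eq:tilt}
  \E\,\phi(\mA_{\tilde X})=\rho(\tilde X)\,p(\tilde X)
  \qquad\text{for every list $\tilde X$ of length $r$.}
\end{equation}

Suppose $X=X'\cup\{x,x\}$.
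Let $\sigma$ be the image of $\mu$ under $Z\mapsto X'\cup Z$, minus the image of $\nu_x$ under $Y\mapsto X\cup Y$.
Both maps produce lists of length $r$.
By Lemma~\ref{lem:delete}, every polynomial $P$ of degree at most $d$ that is positive on $[0,\infty)$ satisfies
\[
  \int\Phi_P\dd\sigma=\Phi_P(X')\Bigl[\int\Phi_P\dd\mu-\frac1{P(x)}\int\Phi_P\dd\nu_x\Bigr]=0 .
\]
Lemma~\ref{lem:spectra} and \eqref{eq:tilt} then give
\[
  \rho(X')\int p(X'\cup Z)\,\rho(Z)\dd\mu(Z)
  =\frac{\rho(X')}{1+x}\int p(X\cup Y)\,\rho(Y)\dd\nu_x(Y).
\]
Dividing by $\Lambda\rho(X')$ yields $F(X')=G(x)/(1+x)$.
\end{proof}

\end{document}
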